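\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,stmaryrd}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{example}{Example}

\newcommand{\EL}{\ensuremath{\mathcal{EL}}}
\newcommand{\ELI}{\ensuremath{\mathcal{ELI}}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\mn}[1]{\mathsf{#1}}
\newcommand{\pos}{\sqsubseteq^?}
\newcommand{\dis}{\not\sqsubseteq^?}

\title{Deciding Disunification in \EL:\\[1mm]
On Simulations, Finite Forests, and Inverse Roles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider disunification in description logics (DLs), where concepts must be substituted for variables so that some given subsumptions hold and others fail. For the DL \EL, Baader, Borgwardt, and Morawska proved two special cases \textsc{NP}-complete and left open whether the general problem is decidable. We show that it is. We characterize solvability by simulations inside a finite forest and then prove a computable bound on the size of that forest. We also show that the problem is \textsc{NExpTime}-hard, already with one negative constraint. Decidability does not extend to inverse roles: in \ELI, even plain unification with a single role name is undecidable.
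\end{abstract}

\section{Introduction}

Large ontologies are written by many people, who may introduce the same notion several times under different names. Unification was proposed as a way to find such redundancies \cite{BN01}. Some concept names are treated as variables, and one asks whether they can be replaced by concepts so that given subsumptions hold. For the description logic (DL) \EL, which underlies many biomedical ontologies, this problem is \textsc{NP}-complete \cite{BM10}. The reason is \emph{locality}: if there is a solution, then one can be assembled from pieces of the input.

Many solutions make no sense in the application, and one would like to exclude them by stating that certain subsumptions must fail. This leads to \emph{disunification}, whose study for \EL{} was initiated by Baader, Borgwardt, and Morawska \cite{BBM16}. They proved \textsc{NP}-completeness for \emph{dismatching}, where each negative constraint has a side without variables, and for the variant that asks for a local solution. They left the decidability of the general problem open. The obstacle is that a negative constraint may need a new concept as a witness, which takes part in further negative constraints, which need new witnesses in turn.

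For Boolean DLs, already unification is problematic. It is undecidable in the presence of nominals or the universal role \cite{WZ08}, and undecidability for the modal logic K, and thus for $\mathcal{ALC}$, has just been announced \cite{Paw26}. These results do not cover \ELI, the extension of \EL{} with inverse roles, which has neither negation nor disjunction. To our knowledge, it was not known whether unification in \ELI{} is decidable.

In this article, we answer both questions. Our approach has a parallel in the work of Grosser and Lutz on fitting \EL- and \ELI-ontologies to positive and negative examples \cite{GL26}. They replace the search for an ontology by the search for a \emph{finite} structure. That structure witnesses the negative examples, the positive examples act on it as implications, and simulations connect the two. The ontology is then read off using characteristic concepts. We characterize disunification in \EL{} in the same manner, with constraints in place of examples.

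There is one essential difference. In \cite{GL26}, each simulation starts in an ABox from the input and can thus be expressed by a simulation quantifier. Our simulations start and end in the unknown structure. We therefore need a new tool, and this is our main technical result: a forest can be shrunk to computably bounded size while preventing designated subtrees from being simulated in forbidden places.

For \ELI, we exploit an effect that also appears in \cite{GL26}. In a finite structure, a demand for an infinite path creates a cycle, and inverse roles can detect this. We use the effect to force closed walks in the tree of a concept. Such a walk can be folded in more than one way, which gives us a form of disjunction.

Table~\ref{tab} lists the results, all of which concern the case without a background ontology. Our upper bound for \EL{} is non-elementary, so we do not determine the exact complexity. Several ingredients have precedents. Graphs of types are used for set constraints with negation \cite{AKW95}, and simultaneous pumping at equal heights is used for tree automata with global constraints \cite{BCGJV13}. The idea of checking a computation by folding one concept into several infinite trees comes from \cite{BLRWZ19,FJLPW19}. The longer proofs are in the appendix.

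\begin{table}[t]
\centering
\begin{tabular}{lrr}\toprule
 & \EL & \ELI \\\midrule
unification & \textsc{NP}-complete \cite{BM10} & \textbf{undecidable}\\
dismatching & \textsc{NP}-complete \cite{BBM16} & \textbf{undecidable}\\
disunification & \textbf{decidable, NExpTime-hard} & \textbf{undecidable}\\\bottomrule
\end{tabular}
\caption{Known results and, in bold, the results of this article.}
\label{tab}
\end{table}

\section{Preliminaries}

\subsection{Description Logic}

We distinguish two kinds of concept names, \emph{constants} and \emph{variables}. \emph{\ELI-concepts} are formed from $\top$ and concept names using $C\sqcap D$, $\exists r.C$, and $\exists r^-.C$, for role names $r$. \emph{\EL-concepts} do not use $\exists r^-.C$. A concept is \emph{ground} if it has no variables, and $\mn{rd}(C)$ is the nesting depth of existential restrictions in $C$. We use the standard semantics \cite{BHLS17} and write $C\sqsubseteq D$ if $C^\I\subseteq D^\I$ for all interpretations $\I$. Mutual subsumption is written $C\equiv D$.

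A concept $C$ can be viewed as a finite rooted interpretation $\T_C$ whose underlying undirected graph is a tree. An element $d$ satisfies $C$ in $\I$ iff some homomorphism from $\T_C$ to $\I$ sends the root to $d$. Moreover, $C\sqsubseteq D$ iff the root of $\T_C$ satisfies $D$.

An \emph{atom} is a constant $A$ or an \EL-concept $\exists r.C$. Its \emph{symbol}, denoted $\mn{sym}(\cdot)$, is $A$ or $r$, respectively. Every ground \EL-concept is a possibly empty conjunction of atoms. The following is standard \cite{BM10}.

\begin{lemma}\label{lem:sub}
Let $\alpha$ and $\beta$ be ground atoms.
\begin{enumerate}
\item A conjunction of ground atoms is subsumed by $\beta$ iff some conjunct is.
\item $\alpha\sqsubseteq\beta$ iff $\alpha$ and $\beta$ are the same constant, or $\alpha=\exists r.C$ and $\beta=\exists r.D$ with $C\sqsubseteq D$.
\end{enumerate}
\end{lemma}

\subsection{Simulations, Forests, etc.}

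By a \emph{graph} we mean a finite directed graph in which each node $v$ carries a constant or role name $\mn{sym}(v)$. \emph{Homomorphisms} preserve edges and symbols. A \emph{simulation} from $G$ to $G'$ is a relation $S$ between their nodes such that, for all $(u,v)\in S$, we have $\mn{sym}(u)=\mn{sym}(v)$ and each successor of $u$ is $S$-related to a successor of $v$. We write $(G,u)\preceq(G',v)$ if some simulation contains $(u,v)$, and $u\preceq v$ if the graph is clear.

In a \emph{forest}, edges lead from parents to children. The \emph{depth} of a node is its distance from the root, and its \emph{height} is the largest distance to a leaf below it. For a node $u$ of a forest, $u\preceq v$ holds iff the subtree of $u$ has a homomorphism that sends $u$ to $v$.

If constants occur only at leaves, then each node $v$ has a \emph{characteristic atom} $\alpha_v$. It is $A$ if $\mn{sym}(v)=A$, and $\exists r.\bigsqcap_w\alpha_w$ if $\mn{sym}(v)=r$, where $w$ ranges over the children of $v$. Up to equivalence, every ground atom arises in this way from its \emph{syntax tree}. By Lemma~\ref{lem:sub},
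\[
\alpha_v\sqsubseteq\alpha_u \quad\text{iff}\quad u\preceq v .
\]

\subsection{Constraints and the Disunification Problem}

Let $\mathcal L\in\{\EL,\ELI\}$. An \emph{$\mathcal L$-disunification problem} is a finite set $\Gamma$ of \emph{positive constraints} $C\pos D$ and \emph{negative constraints} $C\dis D$ between $\mathcal L$-concepts. It comes with a finite \emph{signature} $\Sigma$ of constants and role names, which includes those in $\Gamma$. A \emph{solution} is a substitution $\sigma$ of ground $\mathcal L$-concepts over $\Sigma$ for the variables such that $\sigma(C)\sqsubseteq\sigma(D)$ for the positive constraints and $\sigma(C)\not\sqsubseteq\sigma(D)$ for the negative ones. \emph{Unification} is the case without negative constraints. Boolean combinations of constraints reduce to our version by passing to disjunctive normal form. We write $\mn{sub}(\Gamma)$ for the set of subconcepts in $\Gamma$ and $\|\Gamma\|$ for the length of $\Gamma$.

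\begin{example}\label{ex:one}
Let $\Gamma$ consist of
\[
\exists r.Y\pos Y,\quad Y\pos X_1,\quad Y\pos X_2,\quad X_1\dis X_2,\quad X_2\dis X_1 .
\]
The positive constraints force $X_1$ and $X_2$ to be equivalent to concepts of the form $\exists r.\cdots\exists r.\top$. Any two of these are comparable, so $\Gamma$ has no solution. If the first constraint is replaced by $A\sqcap\exists r.Y\pos Y$, then $X_1\mapsto A$, $X_2\mapsto\exists r.\top$, $Y\mapsto A\sqcap\exists r.\top$ is a solution.
\end{example}

The example shows that positive constraints can confine a concept to an infinite tree. Both of our lower bounds use this. A \emph{system} assigns to each variable $Y$ from a finite set a concept $C_Y$, written $Y:=C_Y$. The concepts $C_Y$ may use only variables from that set, and only inside existential restrictions. Put $Y^0=Y$, and obtain $Y^{k+1}$ from $C_Y$ by replacing each variable $X$ with $X^k$. Variables occur in $Y^k$ only at depth at least $k$. The trees $\T_{Y^k}$ thus converge to a possibly infinite tree, the \emph{unfolding} of $Y$.

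To \emph{bound} a further variable $Z$ by a variable $Y_0$ of the system means to add the constraint $Y_0\pos Z$ and all constraints $C_Y\pos Y$.

\begin{lemma}\label{lem:bound}
A ground concept $\sigma(Z)$ can be extended to a solution of these constraints iff the root of the unfolding of $Y_0$ satisfies $\sigma(Z)$.
\end{lemma}
\begin{proof}
Let $k>\mn{rd}(\sigma(Z))$. Whether the root of a tree satisfies $\sigma(Z)$ depends only on the elements of depth less than $k$. On these, the unfolding agrees with every substitution instance of $Y_0^k$. For `only if', it remains to note that $\sigma(Y_0^k)\sqsubseteq\sigma(Y_0)\sqsubseteq\sigma(Z)$ by monotonicity. For `if', let $\sigma(Y)$ be $Y^k$ with all variables replaced by $\top$. Then $\sigma(Y_0)\sqsubseteq\sigma(Z)$. Further, $\sigma(C_Y)$ is the corresponding instance of $Y^{k+1}$ and is thus subsumed by $\sigma(Y)$.
\end{proof}

\section{Disunification in \EL}\label{sec:el}

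We begin by characterizing solvability. Fix an \EL-disunification problem $\Gamma$ with signature $\Sigma$. Let $\leq$ be a preorder on $\mn{sub}(\Gamma)$, to be read as a guess of the subsumptions that a solution makes true. A \emph{type} is a pair $(a,t)$ with $a\in\Sigma$ and $t\subseteq\mn{sub}(\Gamma)$ such that
\begin{description}
\item[(T1)] $D\in t$ and $C\leq D$ imply $C\in t$;
\item[(T2)] $\top\notin t$, and $C\sqcap D\in\mn{sub}(\Gamma)$ is in $t$ iff $C\in t$ or $D\in t$;
\item[(T3)] every atom in $t$ has symbol $a$.
\end{description}
A type describes a ground atom by its symbol and by the concepts whose instances it subsumes. We call $\leq$ a \emph{completion} of $\Gamma$ if
\begin{description}
\item[(C1)] $C\leq D$ for every positive constraint $C\pos D$;
\item[(C2)] $(\mn{sym}(E),\{C\mid C\leq E\})$ is a type, for every atom $E\in\mn{sub}(\Gamma)$;
\item[(C3)] $\exists r.C\leq\exists r.D$ implies $C\leq D$;
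\item[(C4)] the relation $\{(C,D)\mid C\leq\exists r.D\text{ for some }r\}$ is acyclic.
\end{description}
The nodes of the graph $G_\leq$ are the types, with $\mn{sym}(a,t)=a$. There is an edge from $(a,t)$ to $(a',t')$ if $a$ is a role name and $C\in t'$ for all $\exists a.C\in t$. Given a homomorphism $h$ to $G_\leq$, we write $\mn{tp}(v)$ for the second component of $h(v)$.

\begin{theorem}\label{thm:char}
Let $m=\|\Gamma\|$. The following are equivalent:
\begin{enumerate}
\item $\Gamma$ has a solution;
\item there are a completion $\leq$, a forest $F$ with a homomorphism $h$ to $G_\leq$, and a set $R\subseteq F\times\mn{sub}(\Gamma)$ of at most $m^{m+1}$ pairs, whose nodes form a set closed under parents, such that
\begin{enumerate}
\item for each $C\dis D$ in $\Gamma$, there is a $(u,C)\in R$ with $D\in\mn{tp}(u)$;
\item if $(u,C)\in R$ and $C\leq E$ for an atom $E$ with $\mn{sym}(E)=\mn{sym}(u)$, then $E$ has the form $\exists r.D$ and $(w,D)\in R$ for some child $w$ of $u$;
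\item if $(u,C)\in R$ and $u\preceq v$ in $F$, then $C\notin\mn{tp}(v)$.
\end{enumerate}
\end{enumerate}
\end{theorem}

A pair $(u,C)\in R$ promises that $\sigma(C)\not\sqsubseteq\alpha_u$. In Example~\ref{ex:one}, Point~(a) requires two nodes whose subtrees carry only the symbol $r$. One of them is simulated by the other, which violates Point~(c).

\begin{proof}
`$1\Rightarrow2$'. Let $\sigma$ be a solution and put $C\leq D$ if $\sigma(C)\sqsubseteq\sigma(D)$. By Lemma~\ref{lem:sub}, each ground atom $\alpha$ over $\Sigma$ gives rise to a type $(\mn{sym}(\alpha),\{C\mid\sigma(C)\sqsubseteq\alpha\})$, and (C1) to (C3) hold. So does (C4), because $C\leq\exists r.D$ implies $\mn{rd}(\sigma(C))>\mn{rd}(\sigma(D))$.

For each $C\dis D$ in $\Gamma$, choose an atom $\alpha$ among the conjuncts of $\sigma(D)$ with $\sigma(C)\not\sqsubseteq\alpha$. Add its syntax tree to $F$, and add $(u,C)$ to $R$ for the root $u$ of that tree. Let $h(v)$ be the type of $\alpha_v$. By Lemma~\ref{lem:sub}, $h$ is a homomorphism, and (a) holds.

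We extend $R$ while maintaining $\sigma(C)\not\sqsubseteq\alpha_u$ for all $(u,C)\in R$. This invariant implies (c). If $(u,C)$ and $E$ are as in (b), then $\sigma(E)\not\sqsubseteq\alpha_u$. Hence $E=\exists r.D$ and $\sigma(D)\not\sqsubseteq\alpha_w$ for some child $w$ of $u$, and we add $(w,D)$. There are at most $m$ initial pairs, each pair creates at most $m$ others, and by (C4) there are at most $m$ generations. Thus $|R|\leq m^{m+1}$.

\smallskip
`$2\Rightarrow1$'. For $C\in\mn{sub}(\Gamma)$, define the ground concept
\[
\widehat C=\bigsqcap_{E\text{ an atom},\ C\leq E}E^*\ \sqcap\bigsqcap_{v\in F,\ C\in\mn{tp}(v)}\alpha_v,
\]
where $A^*=A$ and $(\exists r.D)^*=\exists r.\widehat D$. The recursion terminates by (C4). If $C\leq D$, then by transitivity and (T1) each conjunct of $\widehat D$ is one of $\widehat C$. Thus
\begin{equation}\label{eq:mono}
C\leq D\quad\text{implies}\quad\widehat C\sqsubseteq\widehat D.
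\end{equation}

Set $\sigma(X)=\widehat X$. We show $\sigma(C)\equiv\widehat C$ by induction on $C$. Variables are trivial, $\top$ and conjunctions follow from (T2) and (C2), and constants follow from (T3), (C2), and reflexivity. For $C=\exists r.D$, the atom $\exists r.\widehat D$ is a conjunct of $\widehat C$, and it suffices to show that it is subsumed by all other conjuncts. If $C\leq E$ for an atom $E$, then $E=\exists r.D'$ with $D\leq D'$ by (C2) and (C3), and we apply \eqref{eq:mono}. If $C\in\mn{tp}(v)$, then $\mn{sym}(v)=r$ and $D\in\mn{tp}(w)$ for all children $w$ of $v$. Hence $\exists r.\widehat D\sqsubseteq\alpha_v$.

By (C1) and \eqref{eq:mono}, $\sigma$ satisfies the positive constraints. For the negative ones, by (a) it suffices to show that $\widehat C\not\sqsubseteq\alpha_u$ for all $(u,C)\in R$. We use induction on the height of $u$. If $\widehat C\sqsubseteq\alpha_u$, then some conjunct of $\widehat C$ is subsumed by $\alpha_u$. By (c), it is none of the $\alpha_v$. So it is some $E^*$ with $C\leq E$ and $\mn{sym}(E)=\mn{sym}(u)$. Take $D$ and $w$ from (b). Then $\widehat D\sqsubseteq\alpha_w$, contrary to the induction hypothesis.
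\end{proof}

\subsection{Shrinking Forests}

To obtain an algorithm, we have to bound the size of $F$. This is a purely combinatorial matter. For a graph $G$, a \emph{$G$-forest} is a forest $F$ together with a homomorphism $h$ to $G$. We call $h(v)$ the \emph{color} of $v$ and put
\[
\mn{occ}_F(u)=\{h(v)\mid v\in F\text{ and }u\preceq v\}.
\]
Let $M\subseteq F$ be closed under parents. Its elements are the \emph{marks}. A $G$-forest $F'$ \emph{improves} $F$ if $M$ is also a parent-closed subset of $F'$, with the same edges and colors, and $\mn{occ}_{F'}(u)\subseteq\mn{occ}_F(u)$ for all marks $u$.

\begin{theorem}\label{thm:shrink}
There is a computable function $f$ such that, whenever $G$ has at most $n$ nodes, each $G$-forest with at most $n$ marks is improved by a $G$-forest with at most $f(n)$ nodes.
\end{theorem}

The proof is in Appendix~\ref{app:shrink}. Ordinary pumping is not enough, since shortening the subtree of a mark makes it easier to simulate. The next example shows the device that we use instead.

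\begin{example}
Write $(\exists r.)^i$ for $i$ nested restrictions. The syntax tree of $(\exists r.)^iA$ is simulated at some node of the syntax tree of $(\exists r.)^jA$ whenever $i\leq j$. Now let $\beta_i=\exists r.(A\sqcap(\exists r.)^iA)$ for $i\geq1$. In the forest of $\beta_1,\dots,\beta_n$, each root is simulated only by itself. The distance between the two occurrences of $A$ serves as its name.
\end{example}

Such a name can be built wherever $G$ has a cycle from which one can deviate. We divide the marks into two kinds. Below a \emph{tame} mark, all paths soon become periodic. We can then bound the number of paths that matter and shorten them simultaneously. Below a \emph{wild} mark there is a cycle with a deviation, and we replace the subtree by a short name. The main work is to ensure that the new names do not simulate any parts of the tame subtrees that were not simulated before.

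\subsection{Algorithms and Complexity}

We can now prove our main result.

\begin{theorem}\label{thm:dec}
Disunification in \EL{} is decidable.
\end{theorem}
\begin{proof}
Let $m=\|\Gamma\|$ and $n=\max(|\Sigma|\cdot2^m,\,m^{m+1})$. In Point~2 of Theorem~\ref{thm:char}, take the nodes that occur in $R$ as the marks. Points~(a) and~(b) concern only the edges and colors of marks. Point~(c) says that, for $(u,C)\in R$, no type in $\mn{occ}_F(u)$ contains $C$. All three are thus preserved when $F$ is improved. By Theorem~\ref{thm:shrink}, it suffices to test Point~2 for forests with at most $f(n)$ nodes, which leaves finitely many candidates for $\leq$, $F$, $h$, and $R$.
\end{proof}

One may also allow solutions to use arbitrary symbols. This version is decidable too, by the following observation, proved in Appendix~\ref{app:sig}.

\begin{proposition}\label{prop:sig}
Let $m=\|\Gamma\|$. If $\Gamma$ has a solution over some signature, then it has one that uses only symbols from $\Gamma$ and at most $m^{m+1}$ fresh constants.
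\end{proposition}

In both versions, the problem is provably harder than the cases treated in \cite{BBM16}. Appendix~\ref{app:hard} gives a reduction from succinct satisfiability.

\begin{theorem}\label{thm:hard}
Disunification in \EL{} is \textsc{NExpTime}-hard, even with a single negative constraint, three role names, and no constants.
\end{theorem}

\section{Unification in \ELI}\label{sec:eli}

With inverse roles, no computable bound on the size of solutions exists.

\begin{theorem}\label{thm:eli}
Unification in \ELI{} is undecidable, even with a single role name.
\end{theorem}

We reduce from the halting problem for two-counter machines started with empty counters \cite{Min67}, presented as follows. A \emph{machine} is a finite set of states with a successor relation $\to$, an initial state $q_0$, and a final state $q_f$. For each counter $j\in\{1,2\}$, it has a map $\rho_j$ from states to $\{0,1,2\}$ and a set $S_j$ of states. A state $q$ \emph{admits} the value $n\in\mathbb N$ for counter $j$ if $n\equiv\rho_j(q)\pmod 3$ and, in case $q\in S_j$, also $n=0$.

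The machine \emph{halts} if there are a path $q_0\to\dots\to q_m=q_f$ and values $n_{j,i}$ admitted by $q_i$ such that $n_{j,0}=0$ and $|n_{j,i+1}-n_{j,i}|\leq1$. Every two-counter machine can be put into this form. One stores the counters modulo~3 in the state, so that the change of residue dictates the change of value, and implements zero tests by states in $S_j$.

We use the constants $H,L,R,P,Q$ and, for each state $q$, the constants $A_q,B_q,A'_q$. Put
\[
\langle C_1,C_2,C_3\rangle D=\exists r.(C_1\sqcap\exists r^-.(C_2\sqcap\exists r.(C_3\sqcap\exists r^-.D))).
\]
A \emph{$\langle C_1,C_2,C_3\rangle$-step} is a walk with four edges of the kind described by this concept. A step can return to its start in two ways, as expressed by
\begin{equation}\label{eq:fold}
\begin{aligned}
D\sqcap C_2\sqcap\exists r.C_1\sqcap\exists r.C_3&\sqsubseteq\langle C_1,C_2,C_3\rangle D,\\
D\sqcap\exists r.(C_1\sqcap C_3\sqcap\exists r^-.C_2)&\sqsubseteq\langle C_1,C_2,C_3\rangle D.
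\end{aligned}
\end{equation}
We use these two ways to switch a state on and off. Let
\begin{align*}
\mn{On}_q&=B_q\sqcap\exists r.A_q\sqcap\exists r.A'_q,\\
\mn{Off}_q&=\exists r.(A_q\sqcap A'_q\sqcap\exists r^-.B_q),\\
\mn{Hub}&=H\sqcap\exists r.L\sqcap\exists r.R,\\
\mn{State}_q&=\mn{Hub}\sqcap\mn{On}_q\sqcap\textstyle\bigsqcap_{p\neq q}\mn{Off}_p,\\
\mn{Val}_{j,n}&=\mn{Hub}\sqcap P\sqcap Q\sqcap\textstyle\bigsqcap_q\mn{Off}_q\sqcap\bigsqcap_{q\text{ admits }n\text{ for }j}\mn{On}_q,
\end{align*}
except that $\mn{State}_{q_f}$ has the additional conjunct $P$. Consider the systems
\begin{align*}
Y_q&:=\mn{State}_q\sqcap\textstyle\bigsqcap_{q\to p}\langle L,P\sqcap Q,R\rangle Y_p,\\
Y_{j,n}&:=\mn{Val}_{j,n}\sqcap\langle L\sqcap R,P\sqcap Q,L\sqcap R\rangle Y_{j,n+1}\qquad(0\leq n\leq3),
\end{align*}
where $Y_{j,4}$ stands for $Y_{j,1}$. Let $\T_0$, $\T_1$, and $\T_2$ be the unfoldings of $Y_{q_0}$, $Y_{1,0}$, and $Y_{2,0}$. We call elements that satisfy $H$ \emph{hubs}. The hubs of $\T_0$ form the tree of all paths of states from $q_0$, and we speak of their states, parents, and children accordingly. For $j\in\{1,2\}$, the hubs of $\T_j$ form a sequence, which we identify with $\mathbb N$.

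The unification problem $\Gamma$ bounds $Z$ by each of $Y_{q_0}$, $Y_{1,0}$, and $Y_{2,0}$. With further variables $U$ and $V$, it also contains
\begin{align}
U&\pos H\sqcap\langle R,Q,L\rangle U,\label{eq:U}\\
V&\pos U\sqcap\langle L,P,R\rangle V\sqcap\textstyle\bigsqcap_q\langle A_q,B_q,A'_q\rangle U,\label{eq:V}\\
Z\sqcap Q&\pos V.\label{eq:Z}
\end{align}
Theorem~\ref{thm:eli} follows from the next lemma.

\begin{lemma}
The machine halts iff $\Gamma$ has a solution.
\end{lemma}
\begin{proof}
`\emph{only if}'. Take a path $q_0\to\dots\to q_m=q_f$ with values $n_{j,i}$. Put $\sigma(Z)=Z_0$, where $Z_m=\mn{State}_{q_m}$ and $Z_i=\mn{State}_{q_i}\sqcap\langle L,P\sqcap Q,R\rangle Z_{i+1}$. The root of $\T_0$ satisfies $Z_0$. For $j\in\{1,2\}$, there is a $\langle L,P\sqcap Q,R\rangle$-step in $\T_j$ from hub $n$ to hub $n'$ whenever $|n-n'|\leq1$. Hence hub $n_{j,i}$ satisfies $Z_i$. By Lemma~\ref{lem:bound}, the three bounds can be satisfied.

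Let $U_0=\mn{Hub}\sqcap Q$ and $U_{k+1}=H\sqcap\langle R,Q,L\rangle U_k$. By \eqref{eq:fold}, $U_0\sqsubseteq U_1$, and so $U_k\sqsubseteq U_{k+1}$ for all $k$. Thus $\sigma(U)=U_m$ satisfies \eqref{eq:U}. Next, let $V_0=\mn{State}_{q_f}\sqcap U_m$, and let $V_{k+1}$ be the right-hand side of \eqref{eq:V} with $U_m$ for $U$ and $V_k$ for $V$. Again \eqref{eq:fold} gives $V_0\sqsubseteq V_1$, so $\sigma(V)=V_m$ satisfies \eqref{eq:V}.

Let $d_0,\dots,d_m$ be the hubs in the tree of $Z_0\sqcap Q$, starting with the root. By induction, $d_i$ satisfies $U_i$ and hence $U_m$. By another induction and \eqref{eq:fold}, $d_{m-k}$ satisfies $V_k$. For $k=m$, this is \eqref{eq:Z}.

\smallskip
`\emph{if}'. Let $\sigma$ be a solution. Lemma~\ref{lem:bound} yields root-preserving homomorphisms $h_j$ from $\T_{\sigma(Z)}$ to $\T_j$ for $j\in\{0,1,2\}$. Let $\I$ be $\T_{\sigma(Z)}$ with $Q$ made true at the root. Call $(d,e)\in r^\I$ a \emph{main edge} if $e$ satisfies $L$ or $R$, and a \emph{side edge} if $e$ satisfies some $A_q$ or $A'_q$. Because of $h_0$, no edge is of both kinds.

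\smallskip\noindent
\textbf{Claim 1.} Each $d\in\sigma(U)^\I$ is connected to the root by main edges.

\smallskip\noindent
By \eqref{eq:U}, an infinite sequence of $\langle R,Q,L\rangle$-steps between hubs starts at $d$. It uses only main edges. If it avoids the root, then $h_0$ maps it to such a sequence in $\T_0$. This is impossible, since in $\T_0$ each such step leads from a hub to its parent.

\smallskip\noindent
\textbf{Claim 2.} Each $d\in\sigma(V)^\I$ satisfies $\mn{On}_q$ or $\mn{Off}_q$, for every state $q$.

\smallskip\noindent
By \eqref{eq:V}, there is an $\langle A_q,B_q,A'_q\rangle$-step $d,e_1,e_2,e_3,d'$ with $d,d'\in\sigma(U)^\I$. It connects $d$ and $d'$ by side edges, and by Claim~1 they are also connected by main edges. As $\I$ is a tree, $d=d'$. A tree has no cycle of length four, so $e_2=d$ or $e_1=e_3$. These cases give $\mn{On}_q$ and $\mn{Off}_q$, respectively.

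\smallskip
By \eqref{eq:Z} and \eqref{eq:V}, there is an infinite sequence $d_0,d_1,\ldots$ of hubs in $\sigma(V)^\I$ that starts at the root and proceeds by $\langle L,P,R\rangle$-steps. Let $q_i$ be the state of $h_0(d_i)$. If $q_i\neq q_f$, then $h_0(d_i)$ does not satisfy $P$, and so $h_0(d_{i+1})$ is a child of $h_0(d_i)$. Since $\I$ is finite, there is a least $m$ with $q_m=q_f$, and we have $q_0\to\dots\to q_m$.

The hub $h_0(d_i)$ does not satisfy $\mn{Off}_{q_i}$, so neither does $d_i$. By Claim~2, $d_i$ satisfies $B_{q_i}$. For $j\in\{1,2\}$, the hub $n_{j,i}=h_j(d_i)$ is therefore a value admitted by $q_i$. We have $n_{j,0}=0$. Consecutive hubs of $\T_j$ are four edges apart, so $|n_{j,i+1}-n_{j,i}|\leq1$. Thus the machine halts.
\end{proof}

\section{Conclusion}

We have shown that disunification in \EL{} is decidable and that unification in \ELI{} is not. In algebraic terms, the first result says that the ground \EL-concepts over a finite signature, with $\sqcap$, the operators $\exists r$, and subsumption, have a decidable existential theory.

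The main remaining question is the exact complexity for \EL. We only know \textsc{NExpTime}-hardness, and the function $f$ from our proof is non-elementary. It would also be interesting to add a background ontology, and to find restrictions on inverse roles that restore decidability.

\appendix

\section{Proofs for Section~\ref{sec:el}}

\subsection{Words and Periods}

The \emph{words} of a node $v$ are the sequences of symbols along the finite paths that start at $v$. They all begin with $\mn{sym}(v)$. If $u\preceq v$, then every word of $u$ is a word of $v$.

Two words \emph{split at $j$} if both have length at least $j$, they agree before position $j$, and they differ at position $j$. For a node $v$ of a forest, let $\mn{sp}(v)$ be the largest $j$ at which two words of $v$ split. If there is none, we put $\mn{sp}(v)=0$ and call $v$ \emph{linear}. For linear $u$, we have $u\preceq v$ iff the longest word of $u$ is a word of $v$. If $w$ is non-linear and lies at distance $i$ below $v$, then $\mn{sp}(v)\geq\mn{sp}(w)+i$.

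A word \emph{has period $p$} if any two of its letters at distance $p$ are equal. For $N\geq1$, a node of a graph is \emph{$N$-tame} if each of its words has period $N!$ after deleting the first $N$ letters. This property passes to descendants and to larger $N$. In a word of an $N$-tame node, each letter after position $N+N!$ is determined by the earlier ones. Hence, in a forest,
\begin{equation}\label{eq:tame}
v\text{ is $N$-tame}\quad\text{implies}\quad\mn{sp}(v)\leq N+N!,
\end{equation}
and all nodes at distance at least $N+N!$ below such a $v$ are linear.

We need three lemmas.

\begin{lemma}\label{lem:gap}
Let $g(x)\geq x$ for all $x\geq x_0$, and let $S$ be a set of at most $t$ numbers. Then there is an $x$ with $x_0\leq x\leq g^t(x_0)$ such that $S$ has no element in $(x,g(x)]$.
\end{lemma}
\begin{proof}
The $t+1$ intervals $(g^i(x_0),g^{i+1}(x_0)]$ with $0\leq i\leq t$ are disjoint.
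\end{proof}

\begin{lemma}\label{lem:loop}
Let $H$ be a graph with at most $c$ nodes, and let $g\in H$ not be $c$-tame. Then there are a node $g'$ at distance at most $c$ from $g$, a closed path at $g'$ with $c!$ edges whose first $c!$ nodes spell a word $y$, and a word $z$ of $g'$ with $2\leq|z|\leq c\cdot c!$ such that, for all $i\geq1$,
\begin{enumerate}
\item $z$ and $y^iz$ split at $|z|$;
\item the last letter of $y^iz$ differs from the letter $c!$ positions before it, and it is the only letter of $y^iz$ that does so.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a path from $g$ whose word violates $c$-tameness. Some node $g'$ occurs twice among its first $c+1$ nodes. Repeating the resulting cycle gives a closed path with $c!$ edges, and thus $y$. From the first visit of $g'$ on, the word of the chosen path does not have period $c!$. So $g'$ has a word that is not a prefix of $y^\omega$. Let $z$ be a shortest one. Then $|z|\geq2$. On a path that spells $z$, no node occurs at two positions congruent modulo $c!$, since the part in between could be removed. Thus $|z|\leq c\cdot c!$. Both $z$ and $y^iz$ agree with $y^\omega$ at all positions except their last, which gives Points~1 and~2.
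\end{proof}

\begin{lemma}\label{lem:ray}
Let $|G|\leq n$, and let $F$ be a $G$-forest with at most $\ell$ leaves. Assume that all marks have depth less than $d$, and that all nodes of depth $d$ are linear and have only words of period $p$. Put $e=pn^\ell$ and $\Delta=2e+d+p$. Then $F$ is improved by a $G$-forest with at most $\ell(d+\ell\Delta)$ nodes.
\end{lemma}
\begin{proof}
Replace $F$ by a smallest forest that improves it and satisfies the same assumptions. Then the subtree of each node of depth $d$ is a path. Otherwise, we could keep only a longest path in it without changing $\preceq$ on the remaining nodes. We call these paths \emph{rays}. There are at most $\ell$ of them, and it suffices to show that each has at most $\ell\Delta$ nodes.

Suppose not. Then there is a $k\geq0$ such that each ray has at most $k$ nodes or more than $k+\Delta$ nodes, and the second case occurs. Call the rays of the second kind \emph{long}. For each of the heights $0,p,2p,\dots,e$, consider the tuple of colors at that height on the long rays. Two heights $a<b$ give the same tuple. In each long ray, replace the subtree at height $b$ by the subtree at height $a$.

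The result is a smaller $G$-forest $F'$. Since $p$ divides $b-a$, the word spelled by each long ray has just lost its last $b-a$ letters. So $F'$ satisfies the assumptions, and $(F',v)\preceq(F,v)$ for all $v\in F'$. We show that $(F',u)\preceq(F',v)$ implies $(F,u)\preceq(F,v)$ for every mark $u$. Then $F'$ improves $F$, a contradiction.

If there is no long ray below $u$, then the subtree of $u$ is unchanged and we are done. Otherwise, $u$ has height greater than $e$ in $F'$, and hence so does $v$. Thus $v$ is not in one of the subtrees that were moved. Up to isomorphism, and ignoring colors, the subtrees of $u$ and $v$ in $F$ therefore arise from those in $F'$ by extending each long ray periodically by $b-a$ nodes.

Let $g$ be a homomorphism witnessing $(F',u)\preceq(F',v)$. Each long ray below $u$ has more than $k+d+p$ nodes in $F'$, and $g$ maps at most $d$ of them to depth less than $d$. So its last $k+p+1$ nodes are mapped into a single ray, which must be long. The two rays have period $p$ and, under $g$, agree on $p$ consecutive letters. Both are extended by $b-a$ nodes, so $g$ extends to the new nodes.
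\end{proof}

\subsection{Proof of Theorem~\ref{thm:shrink}}\label{app:shrink}

Let $F$ be a $G$-forest with set of marks $M$, and let $|G|,|M|\leq n$. All marks have depth less than $n$. For $N\geq1$, put $b_N=N+N!$. Let $\kappa_N$ be the result of applying $x\mapsto x(x+2b_N+1)$ to $n$ exactly $b_N$ times, and define
\begin{align*}
\ell_N&=n+2\kappa_N,\\
c_N(k)&=n\cdot2^{(k+1)\ell_N},\\
\gamma_N(k)&=c_N(k)+(2n+b_N+c_N(k))\cdot c_N(k)!,\\
\nu(N)&=N+c_N\big(\gamma_N^{(2n+1)\ell_N}(0)\big).
\end{align*}
The exponent on $\gamma_N$ denotes iteration.

For each mark, consider the least $N$ for which it is $N$-tame. Lemma~\ref{lem:gap}, applied to these numbers, yields an $N$ with $1\leq N\leq\nu^n(1)$ such that each mark is either $N$-tame or not $\nu(N)$-tame. Call the marks \emph{tame} and \emph{wild} accordingly. The \emph{tame part} consists of the tame marks and their descendants. It contains no wild marks. From now on, we write $b=b_N$, $\ell=\ell_N$, and $\gamma=\gamma_N$.

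\subsubsection*{Step 1: One path for each wild mark}

The $G$-forest $F_1$ consists of $M$, the tame part, and a \emph{tail} for each wild mark $u$. To obtain the tail, choose a path from $u$ in $F$ whose word violates $\nu(N)$-tameness, and attach to $u$ a fresh copy of that path without its first node.

There is a color-preserving homomorphism from $F_1$ to $F$, and the subtrees of tame marks are unchanged. Thus
\begin{equation}\label{eq:s1}
\mn{occ}_{F_1}(u)\subseteq\mn{occ}_F(u)\quad\text{for all tame marks }u.
\end{equation}

\subsubsection*{Step 2: Few leaves in the tame part}

In this step, $\mn{sp}$, linearity, and $\preceq$ refer to $F_1$ unless indicated otherwise. By \eqref{eq:tame}, $\mn{sp}(x)\leq b$ for all $x$ in the tame part. Let $K_b=M$. For $j=b,\dots,2$, obtain $K_{j-1}$ from $K_j$ by adding, for each $x\in K_j$ in the tame part with $\mn{sp}(x)=j$,
\begin{itemize}
\item[(i)] two paths with $j$ nodes that start at $x$ and whose words split at $j$;
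\item[(ii)] for each $v\in K_j$ with $\mn{sym}(v)=\mn{sym}(x)$ and $x\not\preceq v$, a child $x'$ of $x$ such that $x'\not\preceq v'$ for all children $v'$ of $v$.
\end{itemize}
Then $|K_1|\leq\kappa_N$. Let $F_2$ be the subforest that consists of $K_1$, the tails, and a longest path from each linear node of $K_1$ in the tame part. It has at most $\ell$ leaves.

Let $2\leq j\leq b$. A node of $F_2$ outside $K_j$ lies on a tail or is a proper descendant of some $x$ with $\mn{sp}(x)\leq j$. Therefore,
\begin{equation}\label{eq:K}
v\in F_2\text{ and }\mn{sp}(v)\geq j\quad\text{imply}\quad v\in K_j.
\end{equation}

\noindent
\textbf{Claim 1.} Let $x\in K_1$ be in the tame part and let $v\in F_2$. If $(F_2,x)\preceq(F_2,v)$, then $(F_1,x)\preceq(F_1,v)$.

\smallskip\noindent
\emph{Proof of claim.} We use induction on the height of $x$. If $x$ is linear, then it has kept its longest word, and the claim follows. Otherwise, let $j=\mn{sp}(x)$. By \eqref{eq:K}, $x\in K_j$. By (i), $x$ has two words in $F_2$ that split at $j$. These are also words of $v$, so $v\in K_j$ by \eqref{eq:K}. Suppose that $x\not\preceq v$, and let $x'$ be the child added in (ii). By assumption, $(F_2,x')\preceq(F_2,v')$ for some child $v'$ of $v$. The induction hypothesis gives $x'\preceq v'$, contrary to the choice of $x'$.

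\smallskip
In particular,
\begin{equation}\label{eq:s2}
\mn{occ}_{F_2}(u)\subseteq\mn{occ}_{F_1}(u)\quad\text{for all tame marks }u.
\end{equation}

\subsubsection*{Step 3: Short names for the wild marks}

The forest $F_2$ has at most $\ell$ nodes of any given depth and at most $\ell$ nodes of any given height. Lemma~\ref{lem:gap} thus yields a $k\leq\gamma^{(2n+1)\ell}(0)$ such that
\begin{equation}\label{eq:gap}
\text{no node of $F_2$ of depth at most $2n$ has a height in }(k,\gamma(k)].
\end{equation}
Call a node of $F_2$ \emph{low} if its height is at most $k$. For $v\in F_2$, let $S(v)$ be the set of low nodes $x$ such that $(F_2,x)\preceq(F_2,w)$ for some child $w$ of $v$. Let $\pi(v)$ be the pair that consists of the color of $v$ and $S(v)$.

Let $H$ be the image of $F_2$ under $\pi$. That is, its nodes are the pairs $\pi(v)$, with symbol $\mn{sym}(v)$, and its edges are the images of the edges of $F_2$. The first projection is a homomorphism from $H$ to $G$. The graph $H$ has at most $c=c_N(k)$ nodes, and $c\leq\nu(N)$.

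Let $u_1,\dots,u_m$ be the wild marks. Because of its tail, $u_i$ is not $c$-tame in $F_2$, and so $\pi(u_i)$ is not $c$-tame in $H$. Lemma~\ref{lem:loop} yields a node $g_i$, a closed path at $g_i$, and words $y_i$ and $z_i$. We obtain $F_3$ from $F_2$ by replacing the tail of each $u_i$ with a \emph{fork} of fresh nodes, as follows.
\begin{itemize}
\item The \emph{stem} of the fork continues from $u_i$ along a shortest path from $\pi(u_i)$ to $g_i$ and then runs $n+b$ times through the closed path. Call its last node~$s_i$.
\item Below $s_i$ there are two paths such that the maximal words of $s_i$ are $z_i$ and $y_i^iz_i$. Both are copies of paths from $g_i$.
\end{itemize}
The map $\pi$ extends to a homomorphism from $F_3$ to $H$. This defines the colors and the sets $S(v)$ for fork nodes $v$. We call the other nodes of $F_3$ \emph{old}. Each node in the fork of $u_i$ has distance at most $\gamma(k)$ from $u_i$.

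\smallskip\noindent
\textbf{Claim 2.} If $(F_3,u_i)\preceq(F_3,v)$, then $v=u_i$.

\smallskip\noindent
\emph{Proof of claim.} A witnessing homomorphism sends $s_i$ to a node $t$ of depth at least $n+b$. As $t$ has the words $z_i$ and $y_i^iz_i$, it is not linear. Old nodes of that depth lie at distance more than $b$ below a tame mark and are linear. So $t$ is on the stem of some $u_j$. Its maximal words are $wz_j$ and $wy_j^jz_j$, for a word $w$ that is empty iff $t=s_j$.

These two words split at $|w|+|z_j|$, and no two words of $t$ split elsewhere. Hence
\[
|z_i|=|w|+|z_j|.
\]
The word $y_i^iz_i$ is thus longer than $wz_j$ and must be a prefix of $wy_j^jz_j$. Its letters at positions $i\cdot c!+|z_i|$ and $(i-1)\cdot c!+|z_i|$ differ, and both positions are greater than $|w|$. By Point~2 of Lemma~\ref{lem:loop} for $y_j^jz_j$, the larger one is the last position of $wy_j^jz_j$. That is,
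\[
i\cdot c!+|z_i|=|w|+j\cdot c!+|z_j|.
\]
The two equations give $i=j$ and then $|w|=0$. So $t=s_i$. Now $v$ and $u_i$ are ancestors of $s_i$ at the same distance, and are therefore equal.

\smallskip
It remains to check that the forks do no harm to the tame marks.

\smallskip\noindent
\textbf{Claim 3.} Let $x$ be low and let $w$ be a child of $v$ in $F_3$. If $(F_2,x)\preceq(F_3,w)$, then $x\in S(v)$.

\smallskip\noindent
\emph{Proof of claim.} We use induction on the height of $x$. Take an edge $(v',w')$ of $F_2$ with $\pi(v')=\pi(v)$ and $\pi(w')=\pi(w)$. By the induction hypothesis, all children of $x$ are in $S(w)=S(w')$. Since $\mn{sym}(x)=\mn{sym}(w')$, we obtain $(F_2,x)\preceq(F_2,w')$. Thus $x\in S(v')=S(v)$.

\smallskip\noindent
\textbf{Claim 4.} Let $x\in F_2$ be in the tame part and let $v$ be old, with $\mn{depth}(x)<\mn{depth}(v)+n$. If $(F_2,x)\preceq(F_3,v)$, then $(F_2,x)\preceq(F_2,v)$.

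\smallskip\noindent
\emph{Proof of claim.} We again use induction on the height of $x$. If $v$ is in the tame part, then its subtree is the same in $F_2$ and $F_3$. Otherwise, $v$ is a wild mark. Let $x'$ be a child of $x$, and take a child $w$ of $v$ in $F_3$ with $(F_2,x')\preceq(F_3,w)$. We need a child of $v$ that simulates $x'$ in $F_2$. If $w$ is old, then $w$ does so by the induction hypothesis. If $w$ is a fork node, then $x'$ has height at most $\gamma(k)$. It also has depth at most $2n$, so it is low by \eqref{eq:gap}. Claim~3 gives $x'\in S(v)$, as needed.

\smallskip
Now let $u$ be a tame mark and $(F_3,u)\preceq(F_3,v)$. The subtree of $u$ is the same in $F_2$ and $F_3$. If $v$ is old, then $(F_2,u)\preceq(F_2,v)$ by Claim~4. If $v$ is a fork node, then $u$ is low by \eqref{eq:gap}, and all its children are in $S(v)$ by Claim~3. Hence $(F_2,u)\preceq(F_2,v')$ for any $v'\in F_2$ with $\pi(v')=\pi(v)$. In both cases, the color of $v$ is in $\mn{occ}_{F_2}(u)$.

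Together with \eqref{eq:s1} and \eqref{eq:s2}, this gives $\mn{occ}_{F_3}(u)\subseteq\mn{occ}_F(u)$ for the tame marks. For a wild mark $u$, Claim~2 shows that $\mn{occ}_{F_3}(u)$ contains only the color of $u$, which is in $\mn{occ}_F(u)$. So $F_3$ improves $F$.

\subsubsection*{Step 4: Short rays}

The forest $F_3$ has at most $\ell+2n$ leaves. Let $d=n+b+\gamma(k)$. A node of depth $d$ is neither a mark nor a fork node, so it lies at distance more than $b$ below a tame mark. It is thus linear and its words have period $N!$. By Lemma~\ref{lem:ray}, $F_3$ and hence $F$ are improved by a forest whose size is bounded by a computable function of $n$, $N$, and $k$. Let $f(n)$ be the maximum of that function over all $1\leq N\leq\nu^n(1)$ and $k\leq\gamma_N^{(2n+1)\ell_N}(0)$. \qed

\subsection{Proof of Proposition~\ref{prop:sig}}\label{app:sig}

Construct $F$ and $R$ from a solution as in the proof of Theorem~\ref{thm:char}, and take the nodes in $R$ as marks. Call a node \emph{foreign} if its symbol does not occur in $\Gamma$. By construction, no mark has a foreign proper ancestor. Let $u_1,\dots,u_k$ be the marks whose subtrees contain a foreign node, and take fresh constants $A_1,\dots,A_k$.

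If $u_i$ is foreign, make it a leaf with symbol $A_i$. Otherwise, attach to $u_i$ a fresh copy of a shortest path down to a foreign node, and give the last node of the copy the symbol $A_i$. Delete all other foreign nodes with their subtrees. The sets $\mn{tp}(v)$ are retained. For foreign $v$ they contain no atoms, so we still have a homomorphism to the graph of types over the new signature. Points~(a) and~(b) are preserved.

Since $A_i$ occurs only once, $u_i$ is simulated only by itself. The subtree of any other mark is unchanged, and its homomorphic images avoid the nodes with symbols $A_i$. They can thus be mapped back to $F$, preserving types. Hence (c) holds too, and Theorem~\ref{thm:char} applies. \qed

\subsection{Proof of Theorem~\ref{thm:hard}}\label{app:hard}

Satisfiability of CNF formulas given by circuits is \textsc{NExpTime}-hard \cite{PY86}. We use it in the following form. Given is a circuit with inputs $c\in\{0,1\}^m$, $s\in\{0,1\}$, and $x\in\{0,1\}^m$, where $m\geq1$. It accepts if clause $c$ contains variable $x$ with sign $s$. The question is whether there is a set $T\subseteq\{0,1\}^m$ such that, for each $c$, some accepted triple $(c,s,x)$ satisfies $s=1$ iff $x\in T$.

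We use the role names $r,r_0,r_1$ and identify each bit $i$ with $r_i$. For a word $x$ of role names, $\exists x.C$ denotes the corresponding nested restriction. Assume that the circuit has $k$ gates, including the input gates, each with fan-in at most two. We consider the words
\[
r\,c_1\cdots r\,c_m\;w\;s\;x\qquad\text{with }w\in\{0,1\}^k,
\]
which have length $\ell=3m+k+1$. That $w$ lists the gate values on input $(c,s,x)$ and that the output is~$1$ is a conjunction of polynomially many conditions, each on at most three positions.

Call a prefix of a word of this shape \emph{legal} if it satisfies all conditions whose positions it contains. The shape and any one condition can be checked by a partial deterministic automaton with $O(\ell)$ states, all accepting. Such an automaton gives a system $Y_q:=\bigsqcap\exists a.Y_{q'}$, with one conjunct for each transition $(q,a,q')$. We bound a variable $Z$ by the initial variable of each of these systems. By Lemma~\ref{lem:bound}, this says exactly that $\sigma(Z)$ has no constants and that all paths from the root of $\T_{\sigma(Z)}$ spell legal words.

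Let $X$ be another variable and put $B(C)=\exists r_0.C\sqcap\exists r_1.C$. Define
\begin{align*}
E_0&=\top, \qquad E_{j+1}=\exists r.E_j\sqcap B(E_j),\\
P_m&=B^k(\exists r_0.E_m\sqcap\exists r_1.X), \qquad P_{i-1}=\exists r.B(P_i),\\
N_m&=B^k(\exists r_0.(X\sqcap E_{m-1})\sqcap\exists r_1.E_{m-1}),\\
N_{i-1}&=\exists r.(\exists r_0.N_i\sqcap\exists r_1.E_\ell)\sqcap\exists r.(\exists r_0.E_\ell\sqcap\exists r_1.N_i).
\end{align*}
For a ground concept $C$ over $r,r_0,r_1$ without constants, we have $E_j\sqsubseteq C$ iff $\mn{rd}(C)\leq j$. We add the constraints
\[
P_0\pos Z\qquad\text{and}\qquad N_0\dis Z.
\]
The problem has polynomial size once each repeated subconcept is named by a fresh variable, using two positive constraints.

Assume that a set $T$ as required exists. For each $c$, choose a witnessing triple and take its legal word of length $\ell$. Let $\sigma(Z)$ be the concept whose tree consists of the prefixes of these words, and let $\sigma(X)=\bigsqcap_{x\in T}\exists x.\top$. Then $\sigma(P_0)\sqsubseteq\sigma(Z)$.

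We claim that $\sigma(N_i)\not\sqsubseteq C$ whenever $C$ is the concept of a subtree at depth $2i$ in $\sigma(Z)$. For $i=m$, this holds because $C=\exists wsx.\top$, where $|x|=m$ and $s=0$ implies $x\notin T$. For $i<m$, we have $C=\exists r.(\exists r_0.C_0\sqcap\exists r_1.C_1)$, and the claim for $C_0$ and $C_1$ rules out both conjuncts of $\sigma(N_i)$. The case $i=0$ is the negative constraint.

Conversely, let $\sigma$ be a solution, put $T=\{x\in\{0,1\}^m\mid\sigma(X)\sqsubseteq\exists x.\top\}$, and fix $c$. For $i=0,\dots,m$, we find a subtree of $\sigma(Z)$, reached by $r\,c_1\cdots r\,c_i$, whose concept $C_i$ satisfies $\sigma(N_i)\not\sqsubseteq C_i$. Take $C_0=\sigma(Z)$. By legality, $C_{i-1}$ has only conjuncts of the form $\exists r.D$. For one of them,
\[
\exists r_{c_i}.\sigma(N_i)\sqcap\exists r_{1-c_i}.E_\ell\not\sqsubseteq D.
\]
As $\mn{rd}(D)\leq\ell$, the failure is due to a conjunct $\exists r_{c_i}.C_i$ of $D$ with $\sigma(N_i)\not\sqsubseteq C_i$.

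From $\sigma(N_m)\not\sqsubseteq C_m$, we obtain in the same way a path $ws$ that leads to a subtree whose concept $C$ satisfies $E_{m-1}\not\sqsubseteq C$ and, if $s=0$, also $\sigma(X)\not\sqsubseteq C$. So $C$ has a path of length $m$. By legality, all paths of $C$ spell prefixes of the input $x$ recorded in $w$. Thus $C\equiv\exists x.\top$ and the circuit accepts $(c,s,x)$. If $s=0$, then $x\notin T$. If $s=1$, then $\sigma(P_0)\sqsubseteq\sigma(Z)$ yields $x\in T$. Hence $T$ is as required. \qed

\end{document}
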